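\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dx}{\,d\mathbf x}

\begin{document}

\title[A short proof of Arnold's second stability theorem]
{A short proof of the Wang--Wang--Zuo form of Arnold's second stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Wang, G.~Wang and B.~Zuo proved that a steady Euler flow $\omega=g(\psi)$ in a smooth bounded planar domain is stable in the $L^p$ norm of the vorticity, $1<p<\infty$, if $0\le g'<\bm\Lambda_1$, where $\bm\Lambda_1$ is the first eigenvalue of a constrained Laplacian. Their proof goes through the variational theory of rearrangements. We give a direct proof: truncate the perturbed vorticity to the range of the steady one, and integrate one pointwise inequality. This also gives a H\"older stability estimate. Their theorems on the endpoint case and on the disk follow from the same computation.
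\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

Arnold's second theorem \cite{A1,A2} says that a steady planar ideal flow is stable if its vorticity is an increasing function of its stream function with small enough slope. Wang, Wang and Zuo \cite{WWZ} found a threshold $\bm\Lambda_1$ for the slope that works in every smooth bounded domain and is optimal in a disk. They allow the slope to vanish, the domain to have holes, and the perturbation to be small only in $L^p$. The purpose of this paper is to prove their theorem, in this generality, by an elementary estimate.

\subsection{The Euler equations and their conservation laws}

Fix $1<p<\infty$ and a smooth bounded domain $D\subset\mathbb R^2$, with outer boundary $\Gamma_0$, inner boundary components $\Gamma_1,\dots,\Gamma_N$ ($N\ge0$), and outward unit normal $\mathbf n$. We write $\|\cdot\|_q$ for the norm of $L^q(D)$. A smooth solution of the Euler equations
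\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\qquad
\nabla\cdot\mathbf v=0,\qquad \mathbf v\cdot\mathbf n|_{\partial D}=0
\]
has the form $\mathbf v=(\partial_{x_2}\psi,-\partial_{x_1}\psi)$, where at each time the \emph{stream function} $\psi$ lies in
\[
\mathbf X:=\left\{u\in H^1(D)\;\middle|\;\int_Du\dx=0,\ \ u|_{\Gamma_i}\text{ is constant for } i=0,\dots,N\right\}.
\]
The \emph{vorticity} is $\omega=-\Delta\psi$, and the \emph{circulation vector} $\bm\gamma=(\gamma_1,\dots,\gamma_N)$ has entries $\gamma_i=-\int_{\Gamma_i}\partial_{\mathbf n}\psi\,dS$. By Green's formula,
\begin{equation}\label{green}
\int_D\nabla\psi\cdot\nabla u\dx=\int_D\omega u\dx-\sum_{i=0}^N\gamma_i\,u|_{\Gamma_i}\quad\forall\,u\in\mathbf X,
\qquad \gamma_0:=\int_D\omega\dx-\sum_{i=1}^N\gamma_i.
\end{equation}
This identity assigns a stream function $\psi\in\mathbf X$ to every $(\omega,\bm\gamma)\in L^p(D)\times\mathbb R^N$; see Lemma \ref{lem-stream}.

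Write $v\sim w$ if $v$ and $w$ are equimeasurable, that is, if the sets $\{v>s\}$ and $\{w>s\}$ have equal area for every $s\in\mathbb R$. Let $\mathcal R_w:=\{v\mid v\sim w\}$. As in \cite{WWZ}, a map $\omega:\mathbb R\to L^p(D)$ and a constant vector $\bm\gamma\in\mathbb R^N$ form an \emph{admissible pair} if
\begin{equation}\label{cons}
\|\nabla\psi(t)\|_2=\|\nabla\psi(0)\|_2,\qquad \omega(t)\sim\omega(0)\qquad\forall\,t\in\mathbb R,
\end{equation}
where $\psi(t)$ is the stream function of $(\omega(t),\bm\gamma)$. A smooth Euler flow conserves the circulations, the kinetic energy and the distribution of the vorticity \cite{MP}, so it gives an admissible pair.

\subsection{Arnold's second theorem and its extensions}

We consider a steady flow whose stream function satisfies
\begin{equation}\label{steady}
\psi^s\in C^2(\bar D)\cap\mathbf X,\qquad \omega^s:=-\Delta\psi^s=g(\psi^s),\qquad g\in C^1(\mathbb R),
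\end{equation}
and we denote its circulation vector by $\bm\gamma^s$. The zero-mean normalization is no restriction, since one can add a constant to $\psi^s$ and translate $g$. The works closest to ours are the following.

\begin{itemize}
\item Arnold \cite{A1,A2} proved stability for $p=2$ when $g'$ is positive and small. He combined the energy with the Casimir $\int_DF(\omega)\dx$, where $F'=g^{-1}$. Wolansky and Ghil \cite{WG96,WG98} weakened the smallness condition by means of supporting functionals.

\item Burton \cite{B05} proved by compactness that strict maximizers of the energy in a rearrangement class are stable. Building on this, Wang \cite{W22} and Wang and Zuo \cite{WZ22} obtained versions of Arnold's theorem that allow $g'$ to vanish and hold for all $1<p<\infty$.

\item Following Wang's study of the disk \cite{W24}, Wang, Wang and Zuo \cite{WWZ} raised the threshold to the first eigenvalue of
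\begin{equation}\label{eig}
-\Delta u=\bm\Lambda u,\qquad u\in \mathbf X\cap H^2(D),\qquad \int_{\Gamma_i}\partial_{\mathbf n}u\,dS=0\quad(i=0,\dots,N).
\end{equation}
They show that $\omega^s$ maximizes the energy in $\mathcal R_{\omega^s}$, and they prove a Burton-type criterion for the stability of the set of maximizers. The criterion uses the weak closure of a rearrangement class, strong compactness of maximizing sequences, and a lemma on nearest rearrangements. It gives no rate.

\item For linear $g$ and $p=2$, quantitative orbital stability of first eigenstates was proved by Elgindi \cite{E} on the square torus, by Wang and Wang \cite{WW} in a disk, and by Wang, Wang and Zhu \cite{WWZhu} on general flat tori. Lemou \cite{L} obtained quantitative estimates for other classes of steady flows from a refined Hardy--Littlewood inequality.
\end{itemize}

\subsection{Main results}

Let $\bm\Lambda_1<\bm\Lambda_2$ be the first two distinct eigenvalues of \eqref{eig}, and let $\mathbf E_1$ be the eigenspace of $\bm\Lambda_1$; see Lemma \ref{lem-eig}. For an admissible pair $(\omega,\bm\gamma)$, put
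\[
\delta:=\|\omega(0)-\omega^s\|_p+|\bm\gamma-\bm\gamma^s|,\qquad
\kappa:=\min\left\{\frac12,\frac1p\right\}.
\]
The letter $C$ denotes positive constants depending only on $D$, $p$, $\psi^s$ and $g$, and $O(\delta)$ denotes a quantity bounded in absolute value by $C\delta$.

Our main result is \cite[Theorem 1.5]{WWZ}, including its extension to admissible pairs, with a rate added.

\begin{theorem}[Stability for $g'<\bm\Lambda_1$]\label{thm1}
Assume \eqref{steady} and
\[
0\le\min_{\bar D}g'(\psi^s)\le\max_{\bar D}g'(\psi^s)<\bm\Lambda_1.
\]
Then every admissible pair with $\delta\le1$, and in particular every smooth Euler flow with $\delta\le 1$, satisfies
\[
\|\omega(t)-\omega^s\|_p\le C\delta^\kappa\qquad\forall\,t\in\mathbb R.
\]
Thus the steady flow is Lyapunov stable.
\end{theorem}

The same computation gives the other two stability theorems of that paper, namely \cite[Theorems 1.10 and 1.13]{WWZ}.

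\begin{theorem}[Structural stability for $g'\le\bm\Lambda_1$]\label{thm2}
Assume \eqref{steady} and $0\le g'(\psi^s)\le\bm\Lambda_1$ on $\bar D$.
\begin{itemize}
\item[(i)] For every admissible pair with $\delta\le1$ and every $t\in\mathbb R$, there is $e\in\mathbf E_1$ such that $\|e\|_\infty\le C$ and
$\|\omega(t)-\omega^s-e\|_p\le C\delta^\kappa$.
\item[(ii)] For every $\varepsilon>0$ there is $\delta_0>0$ such that every admissible pair with $\delta<\delta_0$ satisfies
\[
\operatorname{dist}_{L^p}\bigl(\omega(t),(\omega^s+\mathbf E_1)\cap\mathcal R_{\omega^s}\bigr)<\varepsilon\qquad\forall\,t\in\mathbb R.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[The disk]\label{thm3}
Let $D$ be the unit disk, let $j$ be the first positive zero of the Bessel function $J_1$, and assume \eqref{steady}.
\begin{itemize}
\item[(i)] If $0\le g'(\psi^s)<j^2$ on $\bar D$, then $\omega^s$ is radial and is stable as in Theorem \ref{thm1}.
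\item[(ii)] If $0\le g'(\psi^s)\le j^2$ on $\bar D$, then $\omega^s$ is the sum of a radial function and an element of $\mathbf E_1$. For every $\varepsilon>0$ there is $\delta_0>0$ such that every smooth Euler flow with $\delta<\delta_0$ satisfies, in polar coordinates,
\[
\min_{\alpha\in\mathbb R}\|\omega(t)-\omega^s(r,\theta+\alpha)\|_p<\varepsilon\qquad\forall\,t\in\mathbb R.
\]
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm1} returns to Arnold's convexity argument. In its classical form, that argument bounds the second-order remainder of the Casimir above and below by multiples of $\|\omega-\omega^s\|_2^2$. The upper bound can fail if $g'$ vanishes, and for $p<2$ this norm need not be small initially. We avoid both problems by truncating $\omega(t)$ to the range of $\omega^s$. On that range $F$ is uniformly convex, and it is Lipschitz because $F'$ takes its values in the range of $\psi^s$. The Lipschitz bound replaces the quadratic upper bound. The part of $\omega(t)$ that is cut off has a conserved $L^p$ norm, so it stays small for all time.

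Several ingredients have precedents. The truncated vorticity takes the place of the ``follower'' used in \cite{B05,WWZ}. Cutting off large values of the vorticity appears in the work of Choi and Lim \cite{CL} on radial vortices, and Casimirs made Lipschitz by a cut-off appear in \cite{WWZhu}. Lemma \ref{lem-F} is a form of the standard fact that the conjugate of a convex function with Lipschitz derivative is uniformly convex. The gap $\bm\Lambda_2-\bm\Lambda_1$ is used as in \cite{WW,WWZhu}. The eigenvalue problem \eqref{eig}, and the use of rotations and of the moment of inertia in the disk, come from \cite{WWZ}.

Section \ref{S2} records two standard facts about $\mathbf X$. Theorem \ref{thm1} is proved in Section \ref{S3}, and Theorems \ref{thm2} and \ref{thm3} are deduced in Sections \ref{S4} and \ref{S5}.

\section{Two elliptic problems}\label{S2}

By the Poincar\'e--Wirtinger inequality, $\mathbf X$ is a Hilbert space with norm $\|\nabla u\|_2$.

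\begin{lemma}\label{lem-stream}
For $(\omega,\bm\gamma)\in L^p(D)\times\mathbb R^N$, exactly one $\psi\in\mathbf X$ satisfies \eqref{green}. It depends linearly on $(\omega,\bm\gamma)$, and $\|\nabla\psi\|_2\le C(\|\omega\|_p+|\bm\gamma|)$.
\end{lemma}

\begin{proof}
The Sobolev and trace inequalities give
\begin{equation}\label{sob}
\|u\|_{p/(p-1)}+\sum_{i=0}^N\bigl|u|_{\Gamma_i}\bigr|\le C\|\nabla u\|_2\qquad\forall\,u\in\mathbf X,
\end{equation}
so the Riesz representation theorem applies.
\end{proof}

\begin{lemma}\label{lem-eig}
The eigenvalues of \eqref{eig} form a sequence $0<\bm\Lambda_1<\bm\Lambda_2<\cdots$, and each has finite multiplicity. If $\Pi$ is the orthogonal projection of $L^2(D)$ onto $\mathbf E_1$, then
\begin{equation}\label{poin}
\|\nabla u\|_2^2\ge\bm\Lambda_1\|\Pi u\|_2^2+\bm\Lambda_2\|u-\Pi u\|_2^2\ge\bm\Lambda_1\|u\|_2^2\qquad\forall\,u\in\mathbf X.
\end{equation}
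\end{lemma}

\begin{proof}
Problem \eqref{eig} is equivalent to
\begin{equation}\label{weakeig}
u\in\mathbf X,\qquad\int_D\nabla u\cdot\nabla v\dx=\bm\Lambda\int_Duv\dx\quad\forall\,v\in\mathbf X.
\end{equation}
One direction is Green's formula. For the other, $u$ has zero mean, so \eqref{weakeig} extends to all $v\in\mathbf X+\mathbb R$. Taking $v\in C_c^\infty(D)$ gives $-\Delta u=\bm\Lambda u$, and $u\in H^2(D)$ by regularity for the Dirichlet problem. Taking $v$ equal to $1$ on $\Gamma_i$ and to $0$ on the rest of $\partial D$ then gives the flux condition.

The embedding $\mathbf X\subset L^2(D)$ is compact. By the spectral theorem, the eigenvalues of \eqref{weakeig} are positive, have finite multiplicity and tend to infinity, and $\mathbf X$ has a basis of eigenfunctions that is orthogonal in both $\mathbf X$ and $L^2(D)$. Expanding in this basis gives \eqref{poin}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S3}

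Let $L>0$ be such that $0\le g'\le L$ on the compact interval $K:=\psi^s(\bar D)$. Let $[m,M]:=g(K)$ be the range of $\omega^s$.

\begin{lemma}\label{lem-F}
There is a Lipschitz function $F:[m,M]\to\mathbb R$ such that
\begin{equation}\label{convex}
F(z)-F(g(s))\ge s\,(z-g(s))+\frac1{2L}(z-g(s))^2\qquad\forall\,s\in K,\ z\in[m,M].
\end{equation}
\end{lemma}

\begin{proof}
The function $h(y):=\min\{s\in K\mid g(s)=y\}$ is increasing and bounded on $[m,M]$, so $F(z):=\int_m^zh(y)\,dy$ is Lipschitz. If $y>g(s)$, then $h(y)>s$, and hence $y-g(s)=g(h(y))-g(s)\le L(h(y)-s)$. That is,
\[
h(y)\ge s+\frac{y-g(s)}L .
\]
If $y<g(s)$, the reverse inequality holds for the same reason. Integrate in $y$ from $g(s)$ to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\tau(z)$ be the point of $[m,M]$ nearest to $z\in\mathbb R$. Fix $t$, and set
\[
\varrho:=\tau(\omega(t))-\omega^s,\qquad\phi:=\psi(t)-\psi^s\in\mathbf X.
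\]

\emph{Step 1: Truncation.}
Clearly $|\varrho|\le M-m$. Since $\omega(t)\sim\omega(0)$ and $\omega^s$ takes its values in $[m,M]$,
\begin{equation}\label{tail}
\|\omega(t)-\omega^s-\varrho\|_p=\|\omega(t)-\tau(\omega(t))\|_p=\|\omega(0)-\tau(\omega(0))\|_p\le\|\omega(0)-\omega^s\|_p\le\delta.
\end{equation}
Also $\int_D\omega(t)\dx=\int_D\omega(0)\dx$, so $\gamma_i-\gamma_i^s=O(\delta)$ for every $i$, including $i=0$. Subtracting the identities \eqref{green} for $\psi(t)$ and $\psi^s$, and using \eqref{tail} and \eqref{sob}, we get
\begin{equation}\label{almost}
\left|\int_D\nabla\phi\cdot\nabla u\dx-\int_D\varrho u\dx\right|\le C\delta\|\nabla u\|_2\qquad\forall\,u\in\mathbf X.
\end{equation}

\emph{Step 2: The energy.}
By \eqref{cons} and Lemma \ref{lem-stream},
\[
\|\nabla\psi^s+\nabla\phi\|_2=\|\nabla\psi(0)\|_2=\|\nabla\psi^s\|_2+O(\delta).
\]
Squaring, and using \eqref{almost} with $u=\psi^s$, we find
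\begin{equation}\label{energy}
\|\nabla\phi\|_2^2+2\int_D\psi^s\varrho\dx=O(\delta).
\end{equation}

\emph{Step 3: The Casimir.}
Take $s=\psi^s$ and $z=\tau(\omega(t))$ in \eqref{convex}, and integrate over $D$. Since $\omega(t)\sim\omega(0)$, $\omega^s=\tau(\omega^s)$, and $F\circ\tau$ is Lipschitz,
\begin{align*}
\int_D\psi^s\varrho\dx+\frac1{2L}\|\varrho\|_2^2
&\le\int_D\bigl[F(\tau(\omega(t)))-F(\omega^s)\bigr]\dx\\
&=\int_D\bigl[F(\tau(\omega(0)))-F(\tau(\omega^s))\bigr]\dx\le C\delta.
\end{align*}
Together with \eqref{energy}, this gives
\begin{equation}\label{key}
\|\varrho\|_2^2\le L\|\nabla\phi\|_2^2+C\delta.
\end{equation}

\emph{Step 4: Conclusion.}
By \eqref{poin}, $\int_D\varrho\phi\dx\le\bm\Lambda_1^{-1/2}\|\varrho\|_2\|\nabla\phi\|_2$. Hence \eqref{almost} with $u=\phi$ gives
$\|\nabla\phi\|_2\le\bm\Lambda_1^{-1/2}\|\varrho\|_2+C\delta$. Insert this in \eqref{key}. As $\|\varrho\|_2\le C$ and $\delta\le1$, we obtain
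\[
\left(1-\frac L{\bm\Lambda_1}\right)\|\varrho\|_2^2\le C\delta.
\]
By hypothesis we may take $L<\bm\Lambda_1$, so $\|\varrho\|_2^2\le C\delta$. It follows that $\|\varrho\|_p\le C\delta^\kappa$, by H\"older's inequality if $p\le2$, and by $|\varrho|^p\le(M-m)^{p-2}\varrho^2$ if $p>2$. Now \eqref{tail} gives $\|\omega(t)-\omega^s\|_p\le C\delta^\kappa$.
\end{proof}

\begin{remark}
Differentiability of $g$ was not needed. It is enough that $g$ be nondecreasing on $K$ with Lipschitz constant less than $\bm\Lambda_1$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{S4}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Steps 1--3 above hold with $L=\bm\Lambda_1$. Write $\varrho=e+w$ with $e:=\Pi\varrho$. By the Cauchy--Schwarz inequality and the first inequality in \eqref{poin},
\[
\int_D\varrho\phi\dx\le\|e\|_2\|\Pi\phi\|_2+\|w\|_2\|\phi-\Pi\phi\|_2
\le\left(\frac{\|e\|_2^2}{\bm\Lambda_1}+\frac{\|w\|_2^2}{\bm\Lambda_2}\right)^{1/2}\|\nabla\phi\|_2.
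\]
With this bound, Step 4 gives
\[
\|e\|_2^2+\|w\|_2^2\le\|e\|_2^2+\frac{\bm\Lambda_1}{\bm\Lambda_2}\|w\|_2^2+C\delta,
\]
so $\|w\|_2^2\le C\delta$. The space $\mathbf E_1\subset H^2(D)\subset L^\infty(D)$ is finite-dimensional, so $\|e\|_\infty\le C\|\varrho\|_2\le C$, and therefore $\|w\|_\infty\le C$. As in Step 4, $\|w\|_p\le C\delta^\kappa$, and \eqref{tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Take admissible pairs $(\omega_n,\bm\gamma_n)$ with $\delta_n\to0$, and arbitrary times $t_n$. It suffices to show that a subsequence of $\omega_n(t_n)$ converges in $L^p(D)$ to an element of $(\omega^s+\mathbf E_1)\cap\mathcal R_{\omega^s}$. By (i) and $\dim\mathbf E_1<\infty$, a subsequence converges to some $\tilde\omega\in\omega^s+\mathbf E_1$. Along it, for every bounded Lipschitz function $f$,
\[
\int_Df(\tilde\omega)\dx=\lim_{n\to\infty}\int_Df(\omega_n(t_n))\dx=\lim_{n\to\infty}\int_Df(\omega_n(0))\dx=\int_Df(\omega^s)\dx.
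\]
Letting $f$ increase to the indicator function of $(s,\infty)$ shows that $\tilde\omega\sim\omega^s$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{S5}

We first recall why, in the unit disk,
\begin{equation}\label{disk}
\bm\Lambda_1=j^2,\qquad\mathbf E_1=\operatorname{span}\{J_0(jr),\ J_1(jr)\cos\theta,\ J_1(jr)\sin\theta\}
\end{equation}
(cf.\ \cite{W24}). The $n$-th angular Fourier mode of an eigenfunction with eigenvalue $k^2$ is a multiple of $J_{|n|}(kr)e^{in\theta}$. For $n\neq0$, the conditions in \eqref{eig} allow this mode exactly when $J_{|n|}(k)=0$. For $n=0$, they allow it exactly when $J_0'(k)=-J_1(k)=0$. The first positive zero of $J_n$ is strictly increasing in $n\ge0$ \cite[\S15.22]{Wat}, and \eqref{disk} follows.

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Stability is Theorem \ref{thm1}. The family $\omega(t):=\omega^s(r,\theta+t)$ satisfies \eqref{cons} and has $\delta=0$. Theorem \ref{thm1} therefore gives $\omega(t)=\omega^s$ for all $t$, so $\omega^s$ is radial.
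\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Theorem \ref{thm2}(i), applied to the same family, gives $\omega^s-\omega^s(r,\theta+t)\in\mathbf E_1$ for all $t$. Averaging over $t\in[0,2\pi]$ gives $\omega^s-\omega^r\in\mathbf E_1$, where $\omega^r$ is the angular mean of $\omega^s$. This difference has zero angular mean, so
\[
\omega^s=\omega^r+bJ_1(jr)\cos(\theta+\beta)\qquad\text{for some } b\ge0,\ \beta\in\mathbb R.
\]

Now take smooth Euler flows $\omega_n$ with $\delta_n\to0$, and arbitrary times $t_n$. By the proof of Theorem \ref{thm2}(ii), a subsequence of $\omega_n(t_n)$ converges in $L^p(D)$ to some $\tilde\omega\sim\omega^s$ of the form
\[
\tilde\omega=\omega^r+aJ_0(jr)+b'J_1(jr)\cos(\theta+\beta'),\qquad b'\ge0.
\]
It remains to show that $\tilde\omega$ is a rotation of $\omega^s$. Smooth flows in the disk conserve $I(\omega):=\int_D|\mathbf x|^2\omega\dx$ (see \cite{MP}), so $0=I(\tilde\omega)-I(\omega^s)=aI(u)$, where $u:=J_0(jr)$. Since $u$ has zero mean and zero normal derivative, Green's formula gives
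\[
j^2I(u)=-\int_D|\mathbf x|^2\Delta u\dx=4\pi J_0(j).
\]
This is nonzero, because $J_0'(j)=0$ and the zeros of $J_0$ are simple. Hence $a=0$. Finally, $\|\tilde\omega\|_2=\|\omega^s\|_2$ and the orthogonality of angular modes give $b'=b$. Thus $\tilde\omega=\omega^s(r,\theta+\beta'-\beta)$.
\end{proof}

\end{document}
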